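\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof for the critical density patch problem]{A short proof for Lions' density patch problem\\ at critical regularity}
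\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{S}kondri\'c and Violini proved that a bounded Lipschitz patch of viscous incompressible fluid in the plane, surrounded by vacuum and with initial velocity in $\dot B^0_{2,1}(\R^2)$, evolves uniquely, stays Lipschitz, and converges up to a translation. We give a short proof of this theorem. The vacuum is handled by one elementary inequality, which compares the moving patch with the initial one and uses only the kinetic energy. The proof gives uniqueness among all Leray--Hopf solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A drop of homogeneous viscous fluid surrounded by vacuum is modelled by the inhomogeneous Navier--Stokes system
\begin{equation}\label{eq:INS}
\begin{cases}
\partial_t(\rho u)+\dive(\rho u\otimes u)-\Delta u+\nabla P=0,\\
\partial_t\rho+\dive(\rho u)=0,\\
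\dive u=0
\end{cases}
\qquad\text{in }(0,\infty)\times\R^2,
\end{equation}
with initial density $\one_D$ and divergence-free initial velocity $u_0$. Throughout, $D\subset\R^2$ is a bounded Lipschitz domain. The viscosity has been set to $1$, which a rescaling of time and velocity always allows. Lions \cite[p.~34]{Lions} asked whether the evolution preserves the regularity of $D$.

Write $\dot u=\partial_tu+u\cdot\nabla u$ and
\[
M:=\frac1{|D|}\int_Du_0\dd x .
\]
The following is the main theorem of \v{S}kondri\'c and Violini \cite[Theorem~1.1]{SV}, with uniqueness stated in the larger class of Definition~\ref{def:weak}.

\begin{theorem}\label{thm:main}
Let $u_0\in\dot B^0_{2,1}(\R^2)$ be divergence free. Then \eqref{eq:INS} has exactly one weak solution $(\rho,u)$ with data $(\one_D,u_0)$, and the following hold.
\begin{itemize}
\item[(i)] The energy equality is satisfied for every $t\ge0$, and
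\[
\sqrt\rho\,\dot u,\ \nabla^2u,\ \nabla P\in L^1\big((0,\infty);L^2(\R^2)\big),\qquad \nabla u\in L^1\big((0,\infty);L^\infty(\R^2)\big).
\]
\item[(ii)] If $X$ is the flow of $u$ and $D_t:=X(t,D)$, then $\rho(t)=\one_{D_t}$ and $D_t$ is a Lipschitz domain for every $t\geq0$.
\item[(iii)] The mean of $u(t)$ over $D_t$ equals $M$ for all $t$. There is a bi-Lipschitz, measure-preserving map $X_\infty\colon D\to\R^2$ such that
\[
\|X(t,\cdot)-Mt-X_\infty\|_{L^\infty(D)}\to0\qquad\text{as }t\to\infty .
\]
In particular, $D_t-Mt\to X_\infty(D)$ in the Hausdorff distance.
\item[(iv)] If also $u_0\in\dot B^\gamma_{2,1}(\R^2)$ with $\gamma\in(0,1)$, then $\nabla u\in L^1((0,\infty);C^\gamma(\R^2))$. If moreover $D$ is of class $C^{1,\gamma}$, so is every $D_t$.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof. It uses no result of \cite{SV} and no existence or uniqueness theorem that allows vacuum or rough density.

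\subsubsection*{Overview of the literature}
Global weak solutions were constructed by Lions \cite{Lions}. For densities bounded away from zero, persistence of patch regularity is due to Liao and Zhang \cite{LZ} and to Gancedo and Garc\'ia-Ju\'arez \cite{GG}. In the same setting, Danchin \cite{Dan25} obtained a Lipschitz flow for velocities in a critical space. He decomposed the datum, evolved the pieces by the linearized system, and treated negative regularity by duality. Earlier uses of the linearized system for rough densities are in \cite{PZZ,Zhang}.

With vacuum and $u_0\in H^1$, the problem was solved by Danchin and Mucha \cite{DM} on the torus and in bounded domains. The whole plane was treated by Prange and Tan \cite{PT} and by Hao, Shao, Wei and Zhang \cite{HSWZ}; the latter paper proves uniqueness among Lions' weak solutions for such data. The critical case is the subject of \cite{SV}. Building on that paper, Violini \cite{V} proved uniqueness for $u_0\in L^2$ among ``immediately strong'' solutions, which satisfy energy estimates up to $\nabla^2\dot u$. Fan, L\"u and Wang \cite{FLW} studied the long-time behavior for $H^1$ velocities and more general densities. We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{SV}.

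\subsubsection*{Conventions on the notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $\|w\|_{L^p(\rho)}:=(\int\rho|w|^p\dd x)^{1/p}$. The subscript $\sigma$ denotes divergence-free fields, and repeated indices are summed. Unless stated otherwise, the constant in $A\lesssim B$ may depend on $D$, on Lebesgue exponents, and on bounds for $\|u_0\|_2$ and $\|\rho\|_{L^\infty}$, but not on time.

We denote by $(\Delta_j)_{j\ge0}$ the inhomogeneous Littlewood--Paley blocks, with $\Delta_0$ the low-frequency one. Thus $u_0\in B^\gamma_{2,1}$ means $\sum_{j\geq0}2^{j\gamma}\|\Delta_ju_0\|_2<\infty$, and $\dot B^0_{2,1}\cap\dot B^\gamma_{2,1}\subset B^\gamma_{2,1}$ for $\gamma\ge0$.

\subsection{Notion of solutions and main results}

\begin{definition}\label{def:weak}
Let $u_0\in L^2_\sigma(\R^2)$. A \emph{weak} (or \emph{Leray--Hopf}) \emph{solution} with data $(\one_D,u_0)$ is a pair with $0\le\rho\in L^\infty((0,\infty)\times\R^2)$, $u\in L^1_\loc((0,\infty)\times\R^2)$ and $\dive u=0$, which satisfies
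\begin{equation}\label{eq:energy}
\|\sqrt\rho\,u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\dd s\le\|u_0\|_{L^2(D)}^2\qquad\text{for a.e. }t>0
\end{equation}
and, for all $\phi\in C_c^\infty([0,\infty)\times\R^2)$ and $\varphi\in C^\infty_{c,\sigma}([0,\infty)\times\R^2)$,
\begin{align*}
\int_0^\infty\!\!\int\rho\,(\partial_t\phi+u\cdot\nabla\phi)&=-\int_D\phi(0),\\
\int_0^\infty\!\!\int\big(\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-\nabla u:\nabla\varphi\big)&=-\int_Du_0\cdot\varphi(0).
\end{align*}
\end{definition}

We always take the representative of $\rho$ that is weakly-$*$ continuous in time. Note that $u_0$ enters the definition only through its restriction to $D$.

All estimates will be expressed through the norms
\begin{equation}\label{eq:N}
N_t(w):=\|w\|_{L^2(D)}+\sqrt t\,\|\nabla w\|_2,\qquad t>0,
\end{equation}
on the space $W:=\{w\in H^1_\loc(\R^2;\R^2):\nabla w\in L^2(\R^2)\}$. We equip $W$ with $N_1$ and let $V$ be its divergence-free subspace. By Poincar\'e's inequality, $W$ embeds in $H^1(B_R)$ for every $R$.

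Theorem~\ref{thm:main} will follow from the next two results.

\begin{theorem}[Existence]\label{thm:exist}
Let $\gamma\in[0,1)$, and let $u_0\in B^\gamma_{2,1}$ be divergence free with $M=0$. There is a weak solution with $u\in W^{1,1}_\loc((0,\infty);V)$ and $\sup_{t>0}N_t(u(t))<\infty$ that satisfies the energy equality for every $t$. The function
\[
F(t):=t^{-1/2}\|\nabla u(t)\|_2+N_t(\dot u(t))
\]
satisfies
\begin{equation}\label{eq:F}
\int_0^\infty\Big((t^{-\gamma/2}+t^{1/4})F+tF^2\Big)\dd t<\infty .
\end{equation}
For $2\le p<\infty$ and a.e.\ $t$,
\begin{equation}\label{eq:pointwise}
\|\dot u\|_{L^p(\rho)}+\|\nabla^2u\|_p+\|\nabla P\|_p\lesssim\min(t,1)^{\frac1p-\frac12}F,\qquad\|\nabla u\|_\infty\lesssim(1+t)^{1/4}F .
\end{equation}
The flow $X$ of $u$ consists of measure-preserving $C^1$ diffeomorphisms of $\R^2$, and $\rho(t)=\one_{X(t,D)}$.
\end{theorem}

\begin{theorem}[Uniqueness and stability]\label{thm:unique}
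Let $(\rho,u)$ be the solution constructed in Theorem~\ref{thm:exist}, and let $(\bar\rho,\bar u)$ be any weak solution with data $(\one_D,\bar u_0)$, where $\bar u_0\in L^2_\sigma$. For every $T>0$,
\[
\esssup_{0<t<T}\|\sqrt{\bar\rho}\,(\bar u-u)\|_2^2+\int_0^T\|\nabla(\bar u-u)\|_2^2\dd t\le C\|\bar u_0-u_0\|^2_{L^2(D)},
\]
where $C$ depends on $T$, $D$, $u_0$ and on bounds for $\|\bar u_0\|_2$ and $\|\bar\rho\|_{L^\infty}$. If $\bar u_0=u_0$, then $(\bar\rho,\bar u)=(\rho,u)$.
\end{theorem}

\subsection{Main difficulties and ideas}

\subsubsection*{The moving patch}
Energy estimates control norms weighted by $\rho(t)$, and nothing is known a priori about the shape of its support. The kinetic energy does show that by time $t$ the particles have moved by $O(t)$ in $L^2$. Mollifying at scale $\sqrt t$, we deduce in a few lines that every weak solution satisfies
\begin{equation}\label{eq:key}
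\big|\,\|w\|_{L^p(\rho(t))}-\|w\|_{L^p(D)}\big|\lesssim t^{1/p}\|\nabla w\|_2,\qquad 2\le p<\infty .
\end{equation}
So Gagliardo--Nirenberg inequalities can always be applied on the fixed domain $D$. This one inequality provides compactness, the Lipschitz and H\"older bounds, and the admissible test functions.

Inequality \eqref{eq:key} is a form of the dynamic Gagliardo--Nirenberg inequality of \cite{SV}. Comparing $w\circ X(t)$ with $w$ is an idea found in \cite[Section~2.1]{V}. There it rests on the pointwise bound $|X(t,x)-x|\lesssim\sqrt t$, which comes from higher-order estimates. Our observation is that the mean-square bound is enough.

\subsubsection*{Integrability in time}
We prove only one estimate that involves the Besov norm: a bound for $\sqrt t\,\|\nabla u(t)\|_2$ at each fixed time. For this we split $u_0$ in two at frequency $t^{-1/2}$ and use duality, as in \cite{Dan25,SV}. The boundary of $D$ enters through the Gauss--Green formula. A smoothing estimate for $u$ itself on $[2t,4t]$ then gives \eqref{eq:F}. Both estimates pass to the vacuum limit before we integrate in $t$. Hence we need no linearized or backward problem with vacuum, no atomic decomposition, and no gluing.

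\subsubsection*{Uniqueness}
We use the relative energy, as in \cite{CSV,SV}. The difficult term is $\int(\bar\rho-\rho)\,\dot u\cdot(\bar u-u)$. We write it along the two families of trajectories and estimate the increments by maximal functions, a device we take from Crippa and De Lellis \cite{CDL}. Each undifferentiated factor is then measured against the density that controls it. No bound on $\nabla^2\dot u$ is needed, so the third-order energy estimate of \cite{SV} disappears.

\subsection{Organization of the paper}
Section~\ref{sec:apriori} contains the estimates for smooth solutions. Section~\ref{sec:weak} proves \eqref{eq:key} and its consequences for weak solutions. Theorems~\ref{thm:exist} and~\ref{thm:unique} are proved in Section~\ref{sec:besov}, and Theorem~\ref{thm:main} in Section~\ref{sec:additional}. The appendix derives the relative energy inequality.

\section{A priori estimates}\label{sec:apriori}

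We call a solution $(\rho,u,P)$ of \eqref{eq:INS} \emph{smooth} if, for some $c>0$, we have $c\le\rho\le1$ and $\rho-c,\,u,\,\nabla P\in C^\infty([0,\infty);H^k)$ for all $k$. It is classical that a smooth solution exists whenever $c\le\rho_0\le1$, $\rho_0-c\in C_c^\infty$ and $u_0\in\bigcap_kH^k_\sigma$. See \cite{Dan04}; the regularity in time is read off from the equations.

In this section we fix a smooth solution. Constants depend only on an upper bound for $\|\sqrt{\rho_0}\,u_0\|_2$, and in particular not on $c$. Write $\md v=\dot v=\partial_tv+u\cdot\nabla v$ and consider the linear system
\begin{equation}\label{eq:LS}
\rho\dot v=\Delta v-\nabla Q,\qquad\dive v=0,\qquad v(0)=v_0\in H^1_\sigma .
\end{equation}
Its coefficients are smooth and $\rho\ge c$, so it has a unique solution with $v\in L^2(0,T;H^2)$ and $\partial_tv,\nabla Q\in L^2(0,T;L^2)$ for every $T$. (Test with $\partial_tv$ and use the method of continuity, starting from the Stokes system.) For $v_0=u_0$ the solution is $u$.

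\begin{proposition}\label{prop:energy}
For $0\le s<t$, solutions of \eqref{eq:LS} satisfy
\begin{align}
\|\sqrt\rho\,v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2&=\|\sqrt\rho\,v(s)\|_2^2,\label{eq:E0}\\
\|\nabla v(t)\|_2^2+\int_s^t\big(\|\sqrt\rho\,\dot v\|_2^2+\|\nabla^2v\|_2^2\big)&\lesssim\|\nabla v(s)\|_2^2,\label{eq:E1}\\
\sqrt{t-s}\,\|\nabla v(t)\|_2&\lesssim\|\sqrt\rho\,v(s)\|_2 .\label{eq:E01}
\end{align}
Moreover, for every $t>0$,
\begin{equation}\label{eq:E2}
\int_{2t}^{4t}s\,\|\nabla\dot u(s)\|_2^2\dd s\lesssim\|\nabla u(t)\|_2^2 .
\end{equation}
\end{proposition}

The computations behind Proposition~\ref{prop:energy} are known; see \cite{LSZ}, \cite[Section~3.1]{HSWZ} and \cite[Section~2]{SV}. We include them for completeness. The second estimate of this section involves the dual seminorm
\[
N_t^*(f):=\sup\Big\{\int_Df\cdot z:\ z\in W,\ N_t(z)\le1\Big\}\le\|f\|_{L^2(D)} .
\]

\begin{proposition}\label{prop:dual}
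Assume that $\rho_0=1$ on $D$. For every $t>0$ and every $a\in H^1_\sigma$,
\[
\sqrt t\,\|\nabla u(t)\|_2\lesssim\sqrt t\,\|\nabla a\|_2+N_t^*(u_0-a)+\|\sqrt{\rho_0}\,(u_0-a)\|_{L^2(\R^2\setminus D)} .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:energy}}
We use two facts about the pressure. First, $\Delta v$ and $\nabla Q$ are orthogonal in $L^2$, so
\begin{equation}\label{eq:stokes}
\|\nabla^2v\|_2^2+\|\nabla Q\|_2^2=\|\rho\dot v\|_2^2\le\|\sqrt\rho\,\dot v\|_2^2 .
\end{equation}
Second, if $a,b\in H^2$, $\dive b=0$ and $\nabla Q\in L^2$, then
\begin{equation}\label{eq:wente}
\Big|\int\nabla Q\cdot(a\cdot\nabla b)\Big|\lesssim\|\nabla Q\|_2\|\nabla a\|_2\|\nabla b\|_2 .
\end{equation}
By density it suffices to consider $Q\in C_c^\infty$, for which the integral equals $-\int Q\,\nabla a_j\cdot\partial_jb$. By \cite{CLMS}, the product of a curl-free and a divergence-free $L^2$ field has Hardy norm $\mathcal H^1$ bounded by a constant times the product of their $L^2$ norms. Now \eqref{eq:wente} follows from $\mathcal H^1$--$\mathrm{BMO}$ duality and $\|Q\|_{\mathrm{BMO}}\lesssim\|\nabla Q\|_2$.

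\smallskip
\noindent\underline{Step 1.} Estimates for $v$.
Testing \eqref{eq:LS} with $v$ gives \eqref{eq:E0}. In particular $\int_0^\infty\|\nabla u\|_2^2\lesssim1$. Testing with $\dot v$ gives
\[
\frac12\ddt\|\nabla v\|_2^2+\|\sqrt\rho\,\dot v\|_2^2=-\int\partial_kv\cdot(\partial_ku\cdot\nabla v)-\int\nabla Q\cdot(u\cdot\nabla v).
\]
By Ladyzhenskaya's inequality $\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$, \eqref{eq:wente} and \eqref{eq:stokes}, the right-hand side is at most $C\|\nabla u\|_2\|\nabla v\|_2\|\sqrt\rho\,\dot v\|_2$. Young's and Gr\"onwall's inequalities yield \eqref{eq:E1}. Hence $(t-s)\|\nabla v(t)\|_2^2\lesssim\int_s^t\|\nabla v\|_2^2$, and \eqref{eq:E01} follows from \eqref{eq:E0}.

This step used only $\md\rho=0$, $\rho\le1$, $\dive u=0$ and the bound on $\int\|\nabla u\|_2^2$.

\smallskip
\noindent\underline{Step 2.} Estimate for $\nabla\dot u$.
Let $A=\nabla u$. We have $\md A=\nabla\dot u-A^2$, and $\dive\md f=\md\dive f+\tr(A\nabla f)$ for any field $f$. Therefore $\dive\dot u=\tr A^2$ and
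\[
\dive\ddot u=3\tr(A\nabla\dot u)-2\tr A^3=3\dive(\dot u\cdot\nabla u),
\]
because $\tr A^3=0$ for a trace-free $2\times2$ matrix, as observed in \cite{HSWZ}. Consequently
\begin{equation}\label{eq:Ppair}
\int\nabla P\cdot\dot u=\int\nabla P\cdot(u\cdot\nabla u),\qquad\int\nabla P\cdot\ddot u=3\int\nabla P\cdot(\dot u\cdot\nabla u).
\end{equation}
Apply $\md$ to $\rho\dot u=\Delta u-\nabla P$ and test with $\dot u$. We use
\[
\md\Delta u=\Delta\dot u-\partial_k(\partial_ku\cdot\nabla u)-\partial_j(\partial_ku_j\,\partial_ku),\qquad
\int\md\nabla P\cdot\dot u=\ddt\int\nabla P\cdot\dot u-\int\nabla P\cdot\ddot u .
\]
With $\Phi:=\frac12\|\sqrt\rho\,\dot u\|_2^2+\int\nabla P\cdot\dot u$, this gives
\[
\Phi'+\|\nabla\dot u\|_2^2\le C\|\nabla u\|_4^2\|\nabla\dot u\|_2+\int\nabla P\cdot\ddot u\lesssim\|\nabla u\|_2\|\sqrt\rho\,\dot u\|_2\|\nabla\dot u\|_2,
\]
by \eqref{eq:Ppair}, \eqref{eq:wente} and \eqref{eq:stokes}. The same three facts give $|\Phi|\lesssim\|\sqrt\rho\,\dot u\|_2^2+\|\nabla u\|_2^4$. Since $\|\nabla u(s)\|_2^2\lesssim1/s$ by \eqref{eq:E01}, Young's inequality yields
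\[
\Phi'(s)+\tfrac12\|\nabla\dot u(s)\|_2^2\le\frac Cs\|\sqrt\rho\,\dot u(s)\|_2^2 .
\]
Integrate this against a cutoff $0\le\zeta\le1$ supported in $(t,5t)$, with $\zeta=1$ on $[2t,4t]$ and $|\zeta'|\lesssim1/t$. We obtain
\[
t\int_{2t}^{4t}\|\nabla\dot u\|_2^2\lesssim\int_t^{5t}\big(\|\sqrt\rho\,\dot u\|_2^2+\|\nabla u\|_2^4\big)\lesssim\|\nabla u(t)\|_2^2,
\]
where the last step uses \eqref{eq:E1} and $\int_0^\infty\|\nabla u\|_2^2\lesssim1$. \qed

\subsection{Proof of Proposition~\ref{prop:dual}}
Let $v$ solve \eqref{eq:LS} with $v_0=u_0-a$. Then $u-v$ solves \eqref{eq:LS} with datum $a$, so \eqref{eq:E1} and \eqref{eq:E01} give
\[
\sqrt t\,\|\nabla u(t)\|_2\lesssim\sqrt t\,\|\nabla a\|_2+m,\qquad m:=\|\sqrt\rho\,v(t/2)\|_2 .
\]
Let $z$ solve, on $[0,t/2]$, the backward problem
\[
\rho\dot z=-\Delta z+\nabla\Pi,\qquad\dive z=0,\qquad z(t/2)=v(t/2).
\]
Reversing time turns it into \eqref{eq:LS} with coefficients $\rho(t/2-s)$ and $-u(t/2-s)$, to which Step~1 above applies. Thus
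\[
\|\sqrt{\rho_0}\,z(0)\|_2+\sqrt t\,\|\nabla z(0)\|_2\lesssim m,
\]
and in particular $N_t(z(0))\lesssim m$. The quantity $\int\rho\,v\cdot z$ is constant in time, since its derivative is $\int(\Delta v\cdot z-v\cdot\Delta z)=0$. Splitting the integral into $D$ and its complement, we conclude that
\[
m^2=\int\rho_0v_0\cdot z(0)\lesssim m\Big(N_t^*(v_0)+\|\sqrt{\rho_0}\,v_0\|_{L^2(\R^2\setminus D)}\Big).
\]
Dividing by $m$ completes the proof. \qed

\section{Properties of weak solutions}\label{sec:weak}

In this section $(\rho,u)$ is an arbitrary weak solution with data $(\one_D,u_0)$. The \emph{law} of a map $Y\colon\Omega\to\R^2$ on a measure space is the push-forward of the measure under $Y$.

\subsection{The continuity equation}
The mass is conserved. Indeed, let $\chi_R=\chi(\cdot/R)$ be a standard cutoff. Testing the continuity equation with $\chi_R^2$ and using \eqref{eq:energy} shows that $t\mapsto\|\sqrt{\rho(t)}\,\chi_R\|_2$ is Lipschitz with constant $O(1/R)$, as in \cite[Lemma~2.1]{HSWZ}. Letting $R\to\infty$ gives $\int\rho(t)=|D|$. In particular $\rho(t)\dd x$ is narrowly continuous in $t$.

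We now use Ambrosio's superposition principle \cite[Theorem~8.2.1]{AGS}, which reads as follows. Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of probability measures solving $\partial_t\mu+\dive(b\mu)=0$, with $b$ Borel and $\int_0^T\!\int|b|^2\dd\mu_t\dd t<\infty$. Then there is a probability measure on absolutely continuous integral curves of $b$ whose time-$t$ marginal is $\mu_t$ for every $t$.

Applied to $\mu_t=|D|^{-1}\rho(t)\dd x$ and any Borel representative of $u$, it gives, for each $T$, a measure space $\Omega$ of mass $|D|$ and maps $Y_t\colon\Omega\to\R^2$, $0\le t\le T$, such that
\begin{equation}\label{eq:Y}
Y_t=Y_0+\int_0^tu(s,Y_s)\dd s,\qquad Y_t\text{ has law }\rho(t)\dd x .
\end{equation}
We call any such family a \emph{Lagrangian representation} of $(\rho,u)$. By \eqref{eq:energy},
\begin{equation}\label{eq:displ}
\|Y_t-Y_0\|_{L^2(\Omega)}\le\int_0^t\|\sqrt\rho\,u\|_2\dd s\le t\,\|u_0\|_{L^2(D)} .
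\end{equation}

\subsection{Comparison with the initial patch}

\begin{lemma}\label{lem:compare}
Let $K,t>0$. Suppose that $Y,Z\colon\Omega\to\R^2$ have laws bounded by $K\dd x$, and that $\|Y-Z\|_{L^2(\Omega)}\le Kt$. Then, for $w\in W$ and $2\le p<\infty$,
\[
\|w(Y)-w(Z)\|_{L^p(\Omega)}\le C(K,p)\,t^{1/p}\|\nabla w\|_2 .
\]
\end{lemma}

\begin{proof}
Normalize $\|\nabla w\|_2=1$, and let $w_r$ be the mollification of $w$ at scale $r$. We have $\|w-w_r\|_2\lesssim r$ and $\|\nabla(w-w_r)\|_2\le2$, so the Gagliardo--Nirenberg inequality gives $\|w-w_r\|_p\lesssim r^{2/p}$. Define $q\in(2,\infty]$ by $1-2/q=2/p$. Then $\|\nabla w_r\|_q\lesssim r^{-2/p}$, and Morrey's inequality gives $|w_r(x)-w_r(y)|\lesssim(|x-y|/r)^{2/p}$. Therefore
\[
\|w(Y)-w(Z)\|_{L^p(\Omega)}\lesssim2K^{1/p}r^{2/p}+\big(\|Y-Z\|_{L^2(\Omega)}/r\big)^{2/p}.
\]
Take $r=\sqrt t$.
\end{proof}

\begin{corollary}\label{cor:GN}
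Inequality \eqref{eq:key} holds for all $t>0$ and $w\in W$. Consequently, for $2\le p<\infty$,
\begin{align}
N_t(w)&\lesssim\|\sqrt{\rho(t)}\,w\|_2+\sqrt t\,\|\nabla w\|_2,\label{eq:lower}\\
\|w\|_{L^p(\rho(t))}&\lesssim\min(t,1)^{\frac1p-\frac12}N_t(w).\label{eq:upper}
\end{align}
Moreover, for each $T$ the space $W$ embeds in $L^p(\rho(t))$ uniformly in $t\le T$, and $u\in L^2(0,T;V)$.
\end{corollary}

\begin{proof}
By \eqref{eq:displ}, Lemma~\ref{lem:compare} applies to $Y_t$ and $Y_0$, and this gives \eqref{eq:key}. The case $p=2$ implies \eqref{eq:lower}. For \eqref{eq:upper}, combine \eqref{eq:key} with
\[
\|w\|_{L^p(D)}\lesssim\|w\|_{L^2(D)}^{2/p}\|w\|_{H^1(D)}^{1-2/p},\qquad\|w\|_{H^1(D)}\lesssim\min(t,1)^{-1/2}N_t(w).
\]
The uniform embedding follows from \eqref{eq:key} and $H^1(D)\subset L^p(D)$. The last claim follows from \eqref{eq:lower} and \eqref{eq:energy}.
\end{proof}

\subsection{Admissible test functions and conservation of momentum}

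\begin{lemma}\label{lem:dense}
The space $C^\infty_{c,\sigma}(\R^2)$ is dense in $V$.
\end{lemma}

\begin{proof}
Let $c\in\R^2$, and let $\varphi\in C^\infty_{c,\sigma}$ equal $c$ near the origin. The fields $\varphi(\cdot/R)$ are bounded in $V$ and converge to $c$ locally, hence weakly in $V$. So the closure of $C^\infty_{c,\sigma}$ contains the constants.

Now let $w\in V$. Restricting $\nabla w$ to the frequencies $1/k<|\xi|<k$ produces the gradient of a field in $H^1_\sigma$, and $C^\infty_{c,\sigma}$ is dense in $H^1_\sigma$. Hence there are $\varphi_k\in C^\infty_{c,\sigma}$ with $\nabla\varphi_k\to\nabla w$ in $L^2$. By Poincar\'e's inequality, $\varphi_k+c_k\to w$ in $V$ for suitable constants $c_k$.
\end{proof}

\begin{lemma}\label{lem:test}
Set $u(0):=u_0$. There is a null set $\mathcal N\subset(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For $0\le\tau<t$ outside $\mathcal N$ and $\varphi\in W^{1,1}(\tau,t;V)$,
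\begin{equation}\label{eq:test}
\Big[\int\rho\big(\tfrac12|\varphi|^2-u\cdot\varphi\big)\Big]_\tau^t=\int_\tau^t\!\!\int\Big(\nabla u:\nabla\varphi-\rho\,(u-\varphi)\cdot(\partial_t\varphi+u\cdot\nabla\varphi)\Big).
\end{equation}
\item[(ii)] For $t\notin\mathcal N$ we have $\int\rho u(t)=\int_Du_0$.
\item[(iii)] For every Lagrangian representation, $u(t,Y_t)\to u_0(Y_0)$ in $L^2(\Omega)$ as $t\to0$ outside $\mathcal N$. In particular $\|\sqrt\rho\,u(t)\|_2\to\|u_0\|_{L^2(D)}$ along such times.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a countable family $(\varphi_i)\subset C^\infty_{c,\sigma}(\R^2)$ that is dense in $V$ and in $L^2_\sigma$. Choose $\mathcal N$ so that, outside it, \eqref{eq:energy} holds and each function $t\mapsto\int\rho u\cdot\varphi_i$ agrees with its absolutely continuous representative.

Let $\varphi$ be a finite sum $\sum\theta_i(t)\varphi_i(x)$ with smooth $\theta_i$. Testing the continuity equation with $|\varphi|^2/2$ and the momentum equation with $\varphi$, and subtracting, gives \eqref{eq:test}. Such sums are dense in $W^{1,1}(\tau,t;V)$, which embeds in $C([\tau,t];V)$.

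Every term of \eqref{eq:test} is continuous on this space, by Corollary~\ref{cor:GN}. Indeed, $\sqrt\rho\,(u-\varphi)$ lies in $L^\infty_tL^2_x$ and $\sqrt\rho\,\partial_t\varphi$ in $L^1_tL^2_x$. The convective term is bounded by $\|u-\varphi\|_{L^4(\rho)}\|u\|_{L^4(\rho)}\|\nabla\varphi\|_2$, and $u\in L^2(\tau,t;V)$.

(ii) Take $\tau=0$ and $\varphi$ constant in \eqref{eq:test}.

(iii) By \eqref{eq:displ}, $\varphi_i(Y_t)\to\varphi_i(Y_0)$ in $L^2(\Omega)$. By \eqref{eq:energy}, $\|u(t,Y_t)\|_{L^2(\Omega)}\le\|u_0\|_{L^2(D)}$. Hence
\[
\lim_{t\to0}\int_\Omega u(t,Y_t)\cdot\varphi_i(Y_0)=\lim_{t\to0}\int\rho u(t)\cdot\varphi_i=\int_Du_0\cdot\varphi_i .
\]
By density, $\int_\Omega u(t,Y_t)\cdot u_0(Y_0)\to\|u_0\|^2_{L^2(D)}$. Expanding $\|u(t,Y_t)-u_0(Y_0)\|^2_{L^2(\Omega)}$ and using \eqref{eq:energy} once more gives the claim.
\end{proof}

\section{Existence and uniqueness for Besov data}\label{sec:besov}

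In this section $u_0$ is as in Theorem~\ref{thm:exist}.

\subsection{Splitting the initial velocity}
Put $b_j=\|\Delta_ju_0\|_2$ and $\kappa(r)=\min(r,r^{-1/2})$, and define
\[
\omega(t):=\sum_{j\ge0}b_j\,\kappa(2^j\sqrt t)\quad\text{for }t\le1,\qquad\omega(t):=t^{-1/2}\|u_0\|_2\quad\text{for }t>1 .
\]
The function $\omega$ is bounded. Since $\gamma\in[0,1)$, the substitution $r=2^j\sqrt t$ gives
\[
\int_0^1t^{-\gamma/2}\omega(t)\frac{\dd t}t\le2\sum_{j\geq0}2^{j\gamma}b_j\int_0^\infty r^{-\gamma}\kappa(r)\frac{\dd r}r<\infty .
\]
Therefore
\begin{equation}\label{eq:omega}
\int_0^\infty(t^{-\gamma/2}+t^{1/4})\,\omega(t)\frac{\dd t}t<\infty .
\end{equation}

\begin{lemma}\label{lem:split}
For every $t>0$ there is $a\in H^1_\sigma$ with $\sqrt t\,\|\nabla a\|_2+N_t^*(u_0-a)\lesssim\omega(t)$.
\end{lemma}

\begin{proof}
Let $z\in W$ with $N_t(z)\le1$. If $t>1$, take $a=0$. Since $\int_Du_0=0$, Poincar\'e's inequality gives
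\[
\int_Du_0\cdot z\lesssim\|u_0\|_2\|\nabla z\|_2\le\omega(t).
\]

If $t\le1$, take $a=\sum_{2^j\sqrt t\le1}\Delta_ju_0$. Bernstein's inequality gives $\sqrt t\,\|\nabla a\|_2\lesssim\omega(t)$. Each remaining block has $j\ge1$, so $\Delta_ju_0=\nabla^\perp\psi_j$ with $\|\psi_j\|_2\lesssim2^{-j}b_j$ and $\|\psi_j\|_{H^1}\lesssim b_j$. We use the trace inequality
\[
\|f\|^2_{L^2(\partial D)}\lesssim\|f\|_{L^2(D)}\|f\|_{H^1(D)},
\]
which is the $W^{1,1}$ trace theorem applied to $|f|^2$. Since $\|z\|_{L^2(D)}\le1$ and $\|z\|_{H^1(D)}\lesssim t^{-1/2}$, the Gauss--Green formula gives
\[
\Big|\int_D\Delta_ju_0\cdot z\Big|\le\int_D|\psi_j||\curl z|+\int_{\partial D}|\psi_j||z|\lesssim b_j\big(2^{-j}t^{-1/2}+2^{-j/2}t^{-1/4}\big)\lesssim b_j\,\kappa(2^j\sqrt t).
\]
Summing over $2^j\sqrt t>1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\

\smallskip
\noindent\underline{Step 1.} Approximation.
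Choose $\chi_n\in C_c^\infty$ with $\one_D\le\chi_n\le1$ and $\chi_n\to\one_D$ a.e., and set $\rho_0^n=\frac1n+(1-\frac1n)\chi_n$. Let $u_0^n$ be mollifications of $u_0$. Let $(\rho^n,u^n)$ be the corresponding smooth solutions, $X^n$ their flows, and $\dot u^n=\partial_tu^n+u^n\cdot\nabla u^n$.

Since $\rho^n(t)=1$ on $X^n(t,D)$, we have $\|w\circ X^n(t)\|_{L^2(D)}\le\|\sqrt{\rho^n(t)}\,w\|_2$ for every $w$. Taking $w=u^n$ and integrating in time gives $\|X^n(t)-\mathrm{id}\|_{L^2(D)}\le t\|u_0\|_2$. So Lemma~\ref{lem:compare}, with $\Omega=D$ and $p=2$, shows that \eqref{eq:lower} holds for $\rho^n$, uniformly in $n$.

Let $F_n$ be defined like $F$, with $u^n$ in place of $u$. Proposition~\ref{prop:energy} now gives
\begin{equation}\label{eq:unif}
N_t(u^n(t))\lesssim1,\qquad\int_{2t}^{4t}\big(F_n^2+\|\nabla^2u^n\|_2^2\big)\dd s\lesssim\|\nabla u^n(t)\|_2^2\lesssim\frac1t .
\end{equation}
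Fix $t$ and apply Proposition~\ref{prop:dual} with the field $a$ of Lemma~\ref{lem:split}. We have $u_0^n\to u_0$ in $L^2$, and $\rho_0^n\to0$ boundedly a.e.\ outside $D$. Hence
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\sqrt t\,\|\nabla u^n(t)\|_2\lesssim\omega(t).
\end{equation}

\smallskip
\noindent\underline{Step 2.} Passage to the limit.
Let $0<\tau<T$ and $R>0$. By \eqref{eq:unif}, $u^n$ is bounded in $L^\infty(\tau,T;W)$ and in $L^2(\tau,T;H^2(B_R))$, and $\dot u^n$ is bounded in $L^2(\tau,T;W)$. As $H^2(B_R)\subset L^\infty(B_R)$, the time derivative $\partial_tu^n=\dot u^n-u^n\cdot\nabla u^n$ is bounded in $L^2((\tau,T)\times B_R)$. By Rellich's theorem, along a subsequence,
\[
u^n\to u\quad\text{weakly in }H^1_\loc\text{ and strongly in }L^2_\loc\text{ on }(0,\infty)\times\R^2,
\]
and $\rho^n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$, with $0\le\rho\le1$. Since $\dot u^n=\partial_tu^n+\dive(u^n\otimes u^n)$, also $\dot u^n\rightharpoonup\dot u$ in $L^2(\tau,T;W)$.

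The products $\rho^nu^n$ and $\rho^nu^n\otimes u^n$ converge to $\rho u$ and $\rho u\otimes u$ in distributions on $(0,\infty)\times\R^2$. So \eqref{eq:energy} follows from \eqref{eq:E0} by lower semicontinuity. In the weak formulation, the times $t<\tau$ contribute $O(\sqrt\tau)$, uniformly in $n$, by the energy bound. Hence $(\rho,u)$ is a weak solution.

Lower semicontinuity, \eqref{eq:unif} and \eqref{eq:limsup} give $N_t(u(t))\lesssim1$ for a.e.\ $t$, $\nabla^2u\in L^2(\tau,T;L^2)$, and
\[
\int_{2t}^{4t}F^2\dd s\lesssim\frac{\omega(t)^2}t .
\]
Thus $\int_{2t}^{4t}F\dd s\lesssim\omega(t)$ and $\int_{2t}^{4t}sF^2\dd s\lesssim\omega(t)^2$. For any $G\ge0$, Fubini's theorem gives
\[
\int_0^\infty\!\!\int_{2t}^{4t}G(s)\dd s\,\frac{\dd t}t=\log2\int_0^\infty G(s)\dd s .
\]
So \eqref{eq:F} follows from \eqref{eq:omega} and the boundedness of $\omega$.

\smallskip
\noindent\underline{Step 3.} The Lipschitz bound and the flow.
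Let $\varphi\in C^\infty_{c,\sigma}((0,\infty)\times\R^2)$. Since $u\in H^1_\loc((0,\infty)\times\R^2)$, we may test the continuity equation with $u\cdot\varphi$. Comparing with the momentum equation gives $\iint(\rho\dot u\cdot\varphi+\nabla u:\nabla\varphi)=0$. By Lemma~\ref{lem:dense} and Corollary~\ref{cor:GN}, for a.e.\ $t$,
\begin{equation}\label{eq:strong}
\int\rho\dot u\cdot h+\int\nabla u:\nabla h=0\qquad\text{for all }h\in V .
\end{equation}
Hence $\Delta u=\mathbb P(\rho\dot u)$, where $\mathbb P$ is the Leray projector, and $\nabla P:=\Delta u-\rho\dot u$ is a gradient. The Calder\'on--Zygmund inequality and \eqref{eq:upper} give the first estimate in \eqref{eq:pointwise}. In particular $\nabla u(t)$ is continuous. Morrey's inequality on balls of radius $\sqrt t$ gives the second estimate:
\[
\|\nabla u\|_\infty\lesssim t^{-1/2}\|\nabla u\|_2+t^{1/4}\|\nabla^2u\|_4\lesssim(1+t)^{1/4}F .
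\]

By \eqref{eq:F},
\[
L:=\exp\int_0^\infty\|\nabla u\|_\infty\dd t<\infty .
\]
Also $|u(t,x)|\lesssim\|u(t)\|_{L^2(D)}+(1+|x|)\|\nabla u(t)\|_\infty$. So the Cauchy--Lipschitz theorem provides a flow $X$ of measure-preserving $C^1$ diffeomorphisms, and $X(t)$ and $X(t)^{-1}$ are $L$-Lipschitz. By uniqueness of trajectories, $Y_t=X(t,Y_0)$ in \eqref{eq:Y}. This means that $\rho(t)=\one_{X(t,D)}$.

\smallskip
\noindent\underline{Step 4.} Regularity in time and energy equality.
In this step constants may depend on $\tau$, $T$ and $u$. For a.e.\ $t\in(\tau,T)$, the function $f=\rho\dot u(t)$ is supported in a fixed ball. It has zero integral, by \eqref{eq:strong} with $h$ constant. (This cancellation is also used in \cite{SV,FLW}.) Thus $|\hat f(\xi)|\lesssim|\xi|\,\|f\|_2$, and
\[
\int|\xi|^{-2}|\hat f(\xi)|\dd\xi\lesssim\|f\|_2 .
\]
Since $\Delta u=\mathbb Pf$ and $\nabla u\in L^2$, the field $u(t)$ differs by a constant from the inverse Fourier transform of $-|\xi|^{-2}\widehat{\mathbb Pf}$. Hence $\|u\|_\infty\lesssim\|u\|_{L^2(D)}+\|f\|_2\lesssim1+F$. Using \eqref{eq:pointwise}, we get
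\[
N_1(\partial_tu)\lesssim N_1(\dot u)+\|u\|_\infty\|\nabla u\|_{H^1}+\|\nabla u\|_\infty\|\nabla u\|_2\lesssim1+F^2\in L^1(\tau,T).
\]
So $u\in W^{1,1}(\tau,T;V)$, and we may take $\varphi=u$ in \eqref{eq:test}. This gives the energy equality between a.e.\ $\tau$ and a.e.\ $t$. By Lemma~\ref{lem:test}(iii), we may let $\tau\to0$.

Finally, $u\in C((0,\infty);V)$, and $\rho$ is continuous with values in $L^1$. So the energy equality, the conservation of momentum and the bound on $N_t(u(t))$ hold for every $t>0$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}
Here constants may depend on everything listed in the statement, and $0<t\le T$. Set
\[
\delta u=\bar u-u,\qquad g=\|\nabla\delta u\|_2,\qquad\mathcal E(t)=\esssup_{0<s<t}\|\sqrt{\bar\rho}\,\delta u\|_2^2+\int_0^tg^2\dd s .
\]
We have $\mathcal E(T)<\infty$, because $\|\sqrt{\bar\rho}\,u\|_2\lesssim N_t(u(t))\lesssim1$ by \eqref{eq:upper}. By Proposition~\ref{prop:relative}, for a.e.\ $t$,
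\begin{equation}\label{eq:relative}
\|\sqrt{\bar\rho}\,\delta u(t)\|_2^2+2\int_0^tg^2\dd s\le\|\bar u_0-u_0\|^2_{L^2(D)}+2\int_0^t(|I|+|J|)\dd s,
\end{equation}
where
\begin{equation}\label{eq:IJ}
I:=\int\bar\rho\,\delta u\cdot(\delta u\cdot\nabla u),\qquad J:=\int(\bar\rho-\rho)\,\dot u\cdot\delta u .
\end{equation}
By \eqref{eq:pointwise}, $|I|\le\|\nabla u\|_\infty\mathcal E\lesssim F\mathcal E$.

\smallskip
\noindent\underline{Distance between trajectories.}
Let $Y$ be a Lagrangian representation of $(\bar\rho,\bar u)$. Then $Z_t:=X(t,Y_0)$ is one of $(\rho,u)$, on the same space $\Omega$. Corollary~\ref{cor:GN}, applied to $\bar\rho$, gives
\begin{equation}\label{eq:du4}
\|\delta u(t,Y_t)\|_{L^4(\Omega)}\lesssim t^{-1/4}\mathcal E(t)^{1/2}+t^{1/4}g(t).
\end{equation}
We have $|\partial_t(Y_t-Z_t)|\le|\delta u(t,Y_t)|+\|\nabla u\|_\infty|Y_t-Z_t|$ and $Y_0=Z_0$. Gr\"onwall's lemma, \eqref{eq:du4} and the Cauchy--Schwarz inequality yield
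\begin{equation}\label{eq:YZ}
\|Y_t-Z_t\|_{L^4(\Omega)}\le L\int_0^t\|\delta u(s,Y_s)\|_{L^4(\Omega)}\dd s\lesssim t^{3/4}\mathcal E(t)^{1/2}.
\end{equation}

\smallskip
\noindent\underline{Estimate of $J$.}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $w\in W$ and all $x,y$ outside a null set,
\[
|w(x)-w(y)|\lesssim|x-y|\big(\mathcal M|\nabla w|(x)+\mathcal M|\nabla w|(y)\big);
\]
see \cite{Haj} or \cite[Appendix~A]{CDL}. The laws of $Y_t$ and $Z_t$ have bounded densities, and $\mathcal M$ is bounded on $L^2$. So H\"older's inequality gives
\[
\|w(Y_t)-w(Z_t)\|_{L^{4/3}(\Omega)}\lesssim\|Y_t-Z_t\|_{L^4(\Omega)}\|\nabla w\|_2 .
\]
We apply this with $w=\dot u$ and $w=\delta u$ in the identity
\[
J=\int_\Omega\big(\dot u(Y_t)-\dot u(Z_t)\big)\cdot\delta u(Y_t)+\int_\Omega\dot u(Z_t)\cdot\big(\delta u(Y_t)-\delta u(Z_t)\big).
\]
Recall that $\|\nabla\dot u\|_2\le t^{-1/2}F$ by the definition of $F$, and that $\|\dot u(Z_t)\|_{L^4(\Omega)}\lesssim t^{-1/4}F$ by \eqref{eq:pointwise}. Together with \eqref{eq:du4} and \eqref{eq:YZ}, this gives
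\[
|J|\lesssim t^{3/4}\mathcal E^{1/2}F\big(t^{-3/4}\mathcal E^{1/2}+t^{-1/4}g\big).
\]
By Young's inequality, $|J|\le\frac12g^2+C(F+tF^2)\mathcal E$.

\smallskip
\noindent\underline{Conclusion.}
Inserting these bounds in \eqref{eq:relative}, we obtain
\[
\mathcal E(t)\le2\|\bar u_0-u_0\|^2_{L^2(D)}+C\int_0^t(F+sF^2)\,\mathcal E\dd s .
\]
The weight is integrable by \eqref{eq:F}, so Gr\"onwall's lemma gives the stability estimate. If $\bar u_0=u_0$, then $\mathcal E=0$. Hence $\bar u=u$ by \eqref{eq:lower}, and $\bar\rho=\rho$ by \eqref{eq:YZ}. \qed

\section{Additional properties of Besov solutions}\label{sec:additional}

We now prove Theorem~\ref{thm:main}. Take $\gamma$ as in part (iv) when its hypothesis holds, and $\gamma=0$ otherwise. Then $u_0\in B^\gamma_{2,1}$.

\subsection{Galilean transform}
As in \cite{SV}, we pass to a moving frame. Let $\varphi_M\in C^\infty_{c,\sigma}$ equal $M$ on $D$. The transformation
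\[
(\rho,u)\mapsto\big(\rho(t,x+Mt),\,u(t,x+Mt)-M\big)
\]
preserves \eqref{eq:INS}. Mass and momentum are conserved for every weak solution (Section~\ref{sec:weak}), so it changes the kinetic energy by a constant. It is therefore a bijection between the weak solutions with initial velocity $u_0$ and those with initial velocity $u_0-\varphi_M\in B^\gamma_{2,1}$. It replaces the flow by $X(t,x)-Mt$, and it preserves the energy equality and the norms in (i) and (iv).

We may thus assume that $M=0$. Existence, uniqueness, part (i) and the identity $\rho(t)=\one_{D_t}$ then follow from Theorems~\ref{thm:exist} and~\ref{thm:unique}.

\subsection{Lipschitz and \texorpdfstring{$C^{1,\gamma}$}{C1,gamma} patches}
The image of a bounded Lipschitz domain under a $C^1$ diffeomorphism of $\R^2$ is a Lipschitz domain \cite[Section~4]{HMT}. Since $X(t)$ is such a diffeomorphism, (ii) follows.

Let $\gamma\in(0,1)$ and $p=2/(1-\gamma)$, and write $[\,\cdot\,]_\gamma$ for the H\"older seminorm. Morrey's inequality and \eqref{eq:pointwise} give
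\[
[\nabla u]_\gamma\lesssim\|\nabla^2u\|_p\lesssim\min(t,1)^{-\gamma/2}F,
\]
which is integrable on $(0,\infty)$ by \eqref{eq:F}. From $\partial_t\nabla X=\nabla u(t,X)\nabla X$ and Gr\"onwall's lemma, we get
\[
[\nabla X(t)]_\gamma\lesssim L^{2+\gamma}\int_0^t[\nabla u]_\gamma\dd s .
\]
So $X(t)$ is a $C^{1,\gamma}$ diffeomorphism, and it maps $C^{1,\gamma}$ domains to $C^{1,\gamma}$ domains. This proves (iv).

\subsection{Asymptotics}
By conservation of momentum, $u(t)$ has zero mean on $D_t$. Hence, for $x\in D$,
\[
|\partial_tX(t,x)|\le\diam(D_t)\,\|\nabla u(t)\|_\infty\le L\diam(D)\,\|\nabla u(t)\|_\infty .
\]
Also $\|\partial_t\nabla X(t)\|_\infty\le L\|\nabla u(t)\|_\infty$. Both bounds are integrable on $(0,\infty)$. Therefore $X(t)$ and $\nabla X(t)$ converge uniformly on $D$ as $t\to\infty$.

The limit $X_\infty$ is $C^1$, has Jacobian $1$, and satisfies
\[
L^{-1}|x-y|\le|X_\infty(x)-X_\infty(y)|\le L|x-y| .
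\]
So it is bi-Lipschitz and measure preserving. The Hausdorff distance between $D_t$ and $X_\infty(D)$ is at most $\|X(t)-X_\infty\|_{L^\infty(D)}$. This proves (iii) and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The exponential decay proved in \cite{SV} was not needed above, but it follows by the same argument as there. Let $C_D$ be the Poincar\'e constant of $D$. Poincar\'e's inequality for $u\circ X(t)$ gives $\|u-M\|_{L^2(D_t)}\le C_DL\|\nabla u\|_2$. The energy equality then yields $\|u(t)-M\|_{L^2(D_t)}\le e^{-t/(C_DL)^2}\|u_0-M\|_{L^2(D)}$.
\end{remark}

\appendix
\section{The relative energy inequality}

\begin{proposition}\label{prop:relative}
In the setting of Theorem~\ref{thm:unique}, with $\delta u=\bar u-u$ and with $I,J$ as in \eqref{eq:IJ}, inequality \eqref{eq:relative} holds for a.e.\ $t\in(0,T)$.
\end{proposition}

\begin{proof}
Since $u\in W^{1,1}_\loc((0,\infty);V)$, we may use \eqref{eq:test} for $(\bar\rho,\bar u)$ with $\varphi=u$, for a.e.\ $0<\tau<t$. Note that $\partial_tu+\bar u\cdot\nabla u=\dot u+\delta u\cdot\nabla u$. We add \eqref{eq:strong} with $h=\delta u$ to the integrand on the right-hand side, and use
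\[
\nabla\bar u:\nabla u+\nabla u:\nabla\delta u=|\nabla\bar u|^2-|\nabla\delta u|^2 .
\]
This gives
\begin{equation}\label{eq:relid}
\Big[\|\sqrt{\bar\rho}\,\delta u\|_2^2\Big]_\tau^t+2\int_\tau^t\|\nabla\delta u\|_2^2=\Big(\Big[\|\sqrt{\bar\rho}\,\bar u\|_2^2\Big]_\tau^t+2\int_\tau^t\|\nabla\bar u\|_2^2\Big)-2\int_\tau^t(I+J).
\end{equation}
Since $\int_0^\infty\|\nabla u\|_2^2<\infty$, we can let $\tau\to0$ along a sequence that avoids the exceptional null sets and satisfies $\sqrt\tau\,\|\nabla u(\tau)\|_2\to0$. By Lemma~\ref{lem:test}(iii) and the energy inequality for $\bar u$, the term in parentheses has a nonpositive limit.

It remains to identify the limit of $\|\sqrt{\bar\rho}\,\delta u(\tau)\|_2$. Let $Y$ be a Lagrangian representation of $(\bar\rho,\bar u)$, and let $Z_t=X(t,Y_0)$. Write
\[
\delta u(\tau,Y_\tau)=\big(\bar u(\tau,Y_\tau)-u(\tau,Z_\tau)\big)+\big(u(\tau,Z_\tau)-u(\tau,Y_\tau)\big).
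\]
The first difference tends to $(\bar u_0-u_0)(Y_0)$ in $L^2(\Omega)$, by Lemma~\ref{lem:test}(iii) applied to both solutions. By \eqref{eq:displ}, $\|Y_\tau-Z_\tau\|_{L^2(\Omega)}\lesssim\tau$. So Lemma~\ref{lem:compare} bounds the $L^2(\Omega)$ norm of the second difference by $C\sqrt\tau\,\|\nabla u(\tau)\|_2$, which tends to $0$. Hence $\|\sqrt{\bar\rho}\,\delta u(\tau)\|_2\to\|\bar u_0-u_0\|_{L^2(D)}$, and \eqref{eq:relative} follows from \eqref{eq:relid}.
\end{proof}

\end{document}
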